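\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\O{\mathcal{O}}
\def\lct{\mathrm{lct}}
\def\mult{\mathrm{mult}}
\def\ord{\mathrm{ord}}
\def\ini{\mathrm{in}}
\def\LCS{\mathrm{LCS}}
\def\qlineq{\sim_{\Q}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Log canonical thresholds of eleven families of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov and Shramov left twelve families of smooth Fano threefolds of Picard rank at least two without a value of the global log canonical threshold, even for a general member. We find this value in eleven of them. In eight families their upper bound is attained. In the families 2.2, 2.17 and 2.21 it is not, and the thresholds are $7/8$, $3/5$ and $4/7$. The main tool is the degeneration of $\P^3$, or of a quadric, induced by a log canonical place.
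\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex variety and $D$ an effective $\Q$-divisor on it. The log canonical threshold $\lct(X,D)$ is the largest $\lambda$ for which $(X,\lambda D)$ is log canonical. Equivalently, it is the minimum of $A_X(v)/v(D)$ over divisorial valuations $v$, where $A_X$ is the log discrepancy.

\begin{definition}
For a Fano variety $X$, put
$$
\lct(X)=\inf\big\{\lct(X,D)\ \big|\ D\ge 0,\ D\qlineq -K_X\big\}.
$$
\end{definition}

This global log canonical threshold equals Tian's $\alpha$-invariant, by Demailly's appendix to \cite{CS08}.

Smooth Fano threefolds form $105$ families (see \cite{IP99}, \cite{MM81}). We write $\gimel(X)$ for the number of the family of $X$. Cheltsov and Shramov \cite{CS08} gave a value of $\lct(X)$, for all members or for general members, in $84$ families. The other families are $1.2,\ldots,1.10$ and the twelve families listed in Appendix~\ref{section:table}. There are some further results in Picard rank one.

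\begin{example}
A general quartic threefold has $\lct(X)\ge 7/9$ (see \cite{CPW14}). The Mukai--Umemura threefold has $\lct(X)=1/2$ (see \cite{CS09}).
\end{example}

For the twelve families of higher Picard rank, we know of no earlier computation of $\lct(X)$ for general $X$. Upper bounds for eleven of them are given in \cite[\S10]{CS08}. We settle these eleven.

\begin{theorem}\label{theorem:main}
Let $X$ be a smooth Fano threefold.
\begin{itemize}
\item If $\gimel(X)=3.13$, then $\lct(X)=1/2$.
\item If $X$ is general in its family, then
\begin{itemize}
\item $\lct(X)=1/2$ for $\gimel(X)\in\{2.16,\,2.20,\,2.22\}$;
\item $\lct(X)=4/7$ for $\gimel(X)=2.21$;
\item $\lct(X)=3/5$ for $\gimel(X)=2.17$;
\item $\lct(X)=2/3$ for $\gimel(X)\in\{2.7,\,2.13\}$;
\item $\lct(X)=3/4$ for $\gimel(X)\in\{2.9,\,2.12\}$;
\item $\lct(X)=7/8$ for $\gimel(X)=2.2$.
\end{itemize}
\end{itemize}
\end{theorem}

In particular, the bounds $13/14$, $2/3$, $2/3$ of \cite{CS08} for the families $2.2$, $2.17$, $2.21$ are not sharp. Some generality is necessary in the theorem.

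\begin{example}
Blow up the quadric $z_0z_4-4z_1z_3+3z_2^2=0$ along the curve $(1:t:t^2:t^3:t^4)$, so that $\gimel(X)=2.21$. The cubic $z_4(z_2z_4-z_3^2)$ defines a divisor $D\in|-K_X|$. The valuation giving weight $i$ to $z_i/z_0$ has $A_X(v)=4$ and $v(D)=8$. Hence $\lct(X)\le 1/2<4/7$.
\end{example}

One would like to know $\lct(X)$ for a general member of every family, and we fall short of this. We do not treat the families $1.2,\ldots,1.10$. For the family $2.6$ we prove only that $\lct(X)\le 5/6$. We also note that the value given in \cite{CS08} for the family $3.16$ is too large (Remark~\ref{remark:3-16}).

Seven of our families consist of blow ups of $\P^3$ or of a quadric along a curve. A very singular divisor on $X$ gives a valuation, and the valuation gives a degeneration of $\P^3$ or of the quadric. In the limit a general hyperplane section cannot become too singular, and this leaves a short list of valuations. The degeneration itself comes from the theory of K-stability (see \cite{LX20}, \cite{BLX22}, \cite{Xu25}). For the other four families we build on the connectedness and convexity arguments of \cite{Ch01} and \cite{CS08}.

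Section~\ref{section:prelim} collects the tools, and Section~\ref{section:degenerations} sets up the degeneration. The lower bounds in Theorem~\ref{theorem:main} are proved in Sections~\ref{section:P3}--\ref{section:double}. The new upper bounds are proved in Section~\ref{section:bounds}, and the other ones are those of \cite[\S10]{CS08}.

We write lc for log canonical, and $\LCS(X,B)$ for the locus where $(X,B)$ is not klt. By a monomial of a $\Q$-divisor $B$ we mean a monomial in the equation of an integral divisor $mB$, with its exponents divided by $m$. Inclusions of subvarieties are set-theoretic.

\section{Preliminaries}\label{section:prelim}

We freely use inversion of adjunction, Nadel vanishing, the connectedness theorem and the lower semicontinuity of log canonical thresholds (see \cite{Ko97}, \cite[\S2]{CS08}). We also use \emph{convexity}: if $D\qlineq T$, and $(X,\lambda T)$ is lc at $P$ while $(X,\lambda D)$ is not, then we may change $D$ so that it omits a component of $T$.

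The next result combines known facts on special divisors and Koll\'ar components (see \cite[Appendix~A]{BLX22}, \cite[\S4]{ABB23}, \cite[Chapter~4]{Xu25}, \cite{LX20}).

\begin{theorem}\label{theorem:special}
Let $V$ be $\P^3$ or a smooth quadric threefold, with homogeneous coordinate ring $R$. Let $(V,\Delta)$ be an lc pair with $\Delta\qlineq-K_V$ and with a unique lc place $v$. Assume that some component of $\Delta$ does not contain the center of $v$. Then $R_0=\mathrm{gr}_vR$ is a finitely generated normal domain. The variety $V_0=\mathrm{Proj}\,R_0$ is the central fiber of a degeneration of $V$. The pair $(V_0,\Delta_0)$ is lc, where $\Delta_0$ is given by the initial forms of the equations of $\Delta$.
\end{theorem}

\begin{theorem}[{\cite[\S3.2]{CPW16}}]\label{theorem:dP2}
Let $F$ be a del Pezzo surface of degree $2$ with at most ordinary double points, and let $B\qlineq-K_F$ be effective. If $(F,B)$ is not lc at $P$, then the support of $B$ contains that of a curve $T\in|-K_F|$ such that $(F,T)$ is not lc at $P$.
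\end{theorem}

\begin{lemma}\label{lemma:line}
Let $X$ be a smooth threefold, and let $D\qlineq-K_X$ be effective. Let $f'\cong\P^1$ be a curve with normal bundle $\O\oplus\O(-1)$. Let $f$ be another curve, which meets $f'$ but only finitely many of its deformations. Then $\mult_{f'}D\ge\mult_fD-1$.
\end{lemma}

\begin{proof}
Near $f'$, the threefold is analytically the blow up of a smooth curve, and $f'$ is the fiber over a point $y$. The image of $D$ has multiplicity $\mult_{f'}D+1$ at $y$. It has multiplicity $\mult_fD$ along the image of $f$, which contains $y$.
\end{proof}

\begin{lemma}\label{lemma:collision}
Let $B_\eps$ be a family of effective $\Q$-divisors on a disc with coordinates $(u,w)$. Let $\nu$ be the monomial valuation with $\nu(u)=2$ and $\nu(w)=1$. If $B_\eps$ has multiplicity at least $1$ at a point tending to the origin, then $\mult_0B_0\ge1$. If there are two such points, and the line joining them tends to $u=0$, then $\nu(B_0)\ge2$.
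\end{lemma}

\begin{proof}
The first claim is semicontinuity. For general $\gamma$, there are parabolas through the two points that tend to $u=\gamma w^2$. Intersecting them with $B_\eps$ gives the second claim.
\end{proof}

\section{Degenerations}\label{section:degenerations}

In Sections~\ref{section:degenerations}--\ref{section:quadric}, the threefold $X$ is general in one of the families below. Thus $\sigma\colon X\to V$ is the blow up of a curve $\Gamma$ of degree $d$ and genus $g$, where $V$ is $\P^3$ or a smooth quadric $Q$. Let $r\in\{4,3\}$ be the index of $V$. Let $E$ be the exceptional divisor, and put $f_x=\sigma^{-1}(x)$ for $x\in\Gamma$. The classes $H_1=\sigma^*\O(1)$ and $H_2=(r-1)H_1-E$ are base point free, and $-K_X=H_1+H_2$.
$$
\begin{array}{c|c|c|l|c|c}
\gimel(X)&V&(d,g)&\text{morphism given by }H_2&\omega&\lambda_0\\ \hline
2.9&\P^3&(7,5)&\text{conic bundle}&3&3/4\\
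2.12&\P^3&(6,3)&\text{blow up of }\P^3\text{ of the same type}&8/3&3/4\\
2.17&\P^3&(5,1)&\text{blow up of }Q\text{ in an elliptic quintic}&5/2&3/5\\
2.22&\P^3&(4,0)&\text{blow up of }V_5\text{ in a conic}&2&1/2\\
2.7&Q&(8,5)&\text{del Pezzo fibration}&2&2/3\\
2.13&Q&(6,2)&\text{conic bundle}&2&2/3\\
2.21&Q&(4,0)&\text{blow up of }Q\text{ of the same type}&3/2&4/7
\end{array}
$$
The effective cone is spanned by $E$ and $\omega H_1-E$. When the second morphism is birational, we call its exceptional divisor $E'$ and the blown up curve $\Gamma'$.

Assume that $\lct(X)<\lambda_0$. By tie breaking \cite[8.7.1]{Ko07}, there are $\lambda<\lambda_0$ and an effective $D\qlineq-K_X$ such that $(X,\lambda D)$ is lc with a unique lc place $v$. Put $B=\sigma_*D$ and $e=v(E)$. Then $B$ has degree $r$, it has multiplicity at least $1$ along $\Gamma$, and
\begin{equation}\label{eq:goal}
v(B)>e+\big(A_V(v)-e\big)/\lambda_0.
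\end{equation}
A surface of degree $n$ not containing $\Gamma$ has coefficient at most $(r-\omega)/n$ in $B$.

\begin{lemma}\label{lemma:center}
The center of $v$ on $V$ is a point or a line.
\end{lemma}

\begin{proof}
Any surface of degree $n$ has coefficient at most $r/n$, and $E$ has coefficient at most $r/\omega-1$. Together with the bound above, this shows that all coefficients of $D$ are at most $1/\lambda_0$. So the center on $X$ is not a surface.

If it is a curve $C$, then $C$ is rational and $(1-\lambda)(-K_X\cdot C)\le2$ by subadjunction \cite{Ka98}. Suppose that $C$ dominates $\Gamma$. Then $d=4$, and $-K_X\cdot C\ge5$ because $H_2\cdot C>0$. This is impossible. If $\sigma(C)$ is another curve, restrict $\lambda B$ to a general hyperplane section. Since $\lambda r<r-1$, the connectedness theorem shows that $\sigma(C)$ has degree $1$.
\end{proof}

Let $h$ be a general linear form, and let $c$ be a general form of degree $r-1$ vanishing on $\Gamma$. Then $v(h)=0$ and $v(c)=e$. Theorem~\ref{theorem:special} applies to $\Delta=\lambda B+(1-\lambda)\mathrm{div}(hc)$. Put $M=\ini(h)\ini(c)\in R_0$. Then
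\begin{equation}\label{eq:lc}
\big(V_0,\ \lambda B_0+(1-\lambda)\,\mathrm{div}\,M\big)\quad\text{is lc.}
\end{equation}
In particular, for every prime divisor $F\subset V_0$,
\begin{equation}\label{eq:mult}
\ord_FM\le3,\qquad \ord_FM\le2\ \text{ if }\lambda_0\le\tfrac23,\qquad \ord_FM\le 1\ \text{ if }\lambda_0=\tfrac12.
\end{equation}

Choose a basis $x_0,x_1,\ldots$ of linear forms whose initial forms are linearly independent, with $v(x_0)=0$. Put $a_i=v(x_i)$. We write $x_i$ also for the initial forms, and we set $x_0=1$ in local computations. If the center of $v$ is a point $x$, then $\ini(h)=x_0$ up to a scalar. In this case $x\in\Gamma$, since otherwise $M=x_0^r$.

We use the following remark repeatedly. If $x_k/x_0=\tau^n$ for a nonconstant rational function $\tau$ on $V_0$, then $\ord_Fx_0\ge n$ along every pole $F$ of $\tau$.

Rescale the coordinates by $x_i\mapsto\eps^{-a_i}x_i$ and let $\eps\to0$. Let $V'$, $B'$, $c'$ be the limits of $V$, $B$, $c$. Let $W\subseteq V'$ be the closure of the image of $V_0$ under the initial forms of the $x_i$. It is irreducible, invariant under rescaling, and not contained in a hyperplane. So $V'$ is $\P^3$ or a quadric of rank at least $3$.

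If $W=V'$, then $V_0=V'$ and $B_0=B'$, by comparing Hilbert functions. If $W$ is a curve, then it is the closure of an orbit. Then the center of $v$ is a point, and $x_0$ vanishes to order at least $3$ along some divisor of $V_0$.

\begin{lemma}\label{lemma:surface}
If $W$ is a surface on which $c'$ does not vanish, then its coefficient in $B'$ is at least $1/\lambda$. The same holds if a quadratic form is added to the coordinates, provided that the limit of $V$ is normal.
\end{lemma}

\begin{proof}
Let $\mathcal V\to\mathbb A^1$ be the total space of the degeneration to $V'$. The pair $(V\times\mathbb A^1,\Delta\times\mathbb A^1+V\times0)$ is lc, and $V_0$ is one of its lc places. Its crepant model on $\mathcal V$ is $(\mathcal V,\Delta_{\mathcal V}+\beta V')$ with $\beta\le1$. The center of $V_0$ on $\mathcal V$ is $W$. By inversion of adjunction, the limit of $\Delta$ on $V'$ is not klt along $W$. The limits of $h$ and $c$ do not vanish on $W$, and the claim follows.
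\end{proof}

\begin{remark}\label{remark:count}
We check generality conditions as follows. Let $N$ be the normal bundle of $\Gamma$, and put $\delta=h^1(N(-k))$. Let $S$ be a surface of degree $k$ that is smooth along $\Gamma\cap S$. The map $\Gamma\mapsto\Gamma\cap S\in\mathrm{Hilb}(S)$ has differential of corank at most $\delta$. So, if $S$ depends on $p$ parameters and $\Gamma$ is general, then $\Gamma\cap S$ never satisfies a condition of codimension greater than $p+\delta$. For cones with vertex $x\in\Gamma$ we argue on the blow up of $x$, with $\delta=h^1(N(-k)\otimes\O_\Gamma(x))$. For a curvilinear scheme of length $n$, being supported on a given curve is a condition of codimension $n$.

For $k=1$, Serre duality gives $\delta=h^0(G^\vee)$, where $G=N^\vee(r-1)$ is globally generated. Hence $\delta=0$ unless $H_2$ contracts a section of $E\to\Gamma$. This happens only for $\gimel(X)=2.7$. There $G$ is trivial, so $\delta=2$, and $\delta=0$ for cones with vertex on $\Gamma$.

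For $k=2$ and $V=\P^3$ we have $\chi(N(-2))=0$. If $d\ge6$, sections of twists of $N$ come from perturbing the Hilbert--Burch matrix \cite{El75}. This matrix is linear for $d=6$. For $d=7$ it has three linear and three quadratic entries. So $\delta=0$ for $d=6$, and $\delta\le3$ for $d=7$.
\end{remark}

\section{Blow ups of $\P^3$}\label{section:P3}

Let $V=\P^3$. The curve $\Gamma$ has no $4$-secant lines, and for $d\ge5$ it lies on no quadric. We call a line through $x\in\Gamma$ \emph{marked} if it is a trisecant or the tangent line at $x$. Let $\ell$ be a line through $x$ and $\Pi\supset\ell$ a plane. We call the flag $(x,\ell,\Pi)$ \emph{bad} if $\Gamma\cap\Pi\subset\ell\cup\ell'$ for some line $\ell'\ni x$.

\begin{lemma}\label{lemma:P3-general}
The vanishing orders of linear forms at a point of $\Gamma$ are $(0,1,2,3)$ or $(0,1,2,4)$. If $d=5$, no plane section of $\Gamma$ lies on a tangent line. If $d\ge6$, the following hold.
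\begin{enumerate}
\item No plane section of $\Gamma$ lies on a line. If $(x,\ell,\Pi)$ is bad, then $d=6$ and $\ell$ is not tangent to $\Gamma$ at $x$.
\item No irreducible quadric cone meets $\Gamma$ only along two rulings.
\item Let $S$ be a smooth quadric, with rulings $\ell,\ell'$ through $x\in\Gamma$. Then $\Gamma\cap S\not\subset\ell\cup\ell'$. If $\ell$ is tangent to $\Gamma$ at $x$, then $\Gamma\cap S\not\subset\ell\cup\ell'\cup\ell''$ for every ruling $\ell''$.
\item The marked lines through a point of $\Gamma$ are not coplanar.
\item If $(x,\ell,\Pi)$ is bad, there are two marked lines outside $\Pi$ whose span does not contain $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Remark~\ref{remark:count}. Planes depend on $3$ parameters. A bad flag imposes $d-3$ conditions, and each of the other excluded plane sections imposes at least $4$. In (2) there are $2d-2$ conditions and $8$ parameters, or $2d-4$ conditions and $6$ parameters if the vertex is on $\Gamma$. In (3) there are $2d-1$ conditions and $9$ parameters.

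We prove (4) for $d=7$. Here $\Gamma$ is the projection of a canonical curve from a general point $o$ on it. The base of the conic bundle is the net of quadrics through the canonical curve, and its discriminant is a smooth quintic. The curve $f_x$ maps to the pencil of quadrics containing the secant $ox$. A given pencil arises from finitely many secants, and only finitely many lines meet the quintic in fewer than four points. Since $o$ is general, each $x$ lies on at least four trisecants. They are not coplanar, because $d<9$.

For $d=6$, the marked lines are the base points of a pencil of conics, namely the tangent cones at $x$ of the cubics through $\Gamma$ that are singular at $x$. By varying the Hilbert--Burch matrix, we obtain arbitrary pairs of conics through the tangent direction. So, for general $\Gamma$ and all $x$, the pencil has no fixed component and has at least three distinct base points. This gives (4).

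Suppose that (5) fails. Then either two marked lines outside $\Pi$ span a plane containing $\ell$, or the pencil has a double base point not tangent to $\Pi$. A double base point is a trisecant that is tangent at $x$, or whose two other points have coplanar tangent lines. The schemes $\Gamma\cap\Pi$ for bad flags lie in a $12$-dimensional family of subschemes of $\P^3$. In each case, adding the $k\le4$ further points involved gives a scheme $Z\subset\Gamma$ of length $6+k$. It lies on a pair of planes and moves in a family of dimension at most $11+2k$. Since $h^1(N(-Z))\le h^1(N(-2))=0$, containing $Z$ imposes $12+2k$ conditions on $\Gamma$. This contradicts generality.
\end{proof}

\begin{lemma}\label{lemma:cone}
Let $d\ge6$ and $x\in\Gamma$. Put $\mu=\mult_xB$ and $\kappa=\max(\mu-3,0)$. The projectivized tangent cone of $B$ at $x$ is $\kappa K+\Phi$, where $K$ is the projection of $\Gamma$ from $x$ and $\Phi$ is effective. The curve $\Phi$ has multiplicity at least $p=\mu-2-2\kappa$ at each marked line, and
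$$
\deg\Phi-p\le2-3\kappa .
$$
In particular $\kappa\le2/3$, and every line has coefficient at most $2-3\kappa$ in $\Phi$.
\end{lemma}

\begin{proof}
Blow up $x$ and then $\Gamma$. On the secants through $x$, the transform of $B$ has degree at most $3-\mu$, and the cone over $K$ has degree $-1$. So $B$ contains this cone with coefficient at least $\kappa$. The curve $K$ has degree $d-1$ and at most double points. Since $\mult_{f_x}D=\mu-1$, Lemma~\ref{lemma:line} shows that $B$ has multiplicity at least $\mu-2$ along the trisecants through $x$. If the tangent line is not a trisecant, then $\Phi$ has multiplicity at least $1-\kappa\ge p$ there. The last assertion follows from Lemma~\ref{lemma:P3-general}(4).
\end{proof}

\begin{lemma}\label{lemma:along-line}
Let $d\ge5$, and let $\ell\subset\Pi$ be a line and a plane. Put $m=\mult_\ell B$, and let $i$ be the multiplicity of $\Pi$ in the leading form of $B$ along $\ell$. If $m>2$, then either $m\le5/2$ and $i\le4-m$, or $d=5$, $m\le3$ and $i\le2$.
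\end{lemma}

\begin{proof}
A general plane through $\ell$ meets $\Gamma$ in $n\ge d-3$ points outside $\ell$. No three of them are collinear, since $\ell$ cannot dominate the irrational curve parametrizing the trisecants. The residual curve of $B$ in this plane has degree $4-m<2$ and multiplicity at least $1$ at these points. So $n\le3$, and the residual curve contains each chord with coefficient at least $m-2$. This bounds $m$ as stated.

The leading form of $B$ is a curve in $\ell\times\P^1$ of degree $m$ over $\ell$. It contains the curve $C$ traced by the chords with coefficient at least $m-2$. If $n=3$, then $C$ is birational to $\Gamma$, so its degree over $\ell$ is at least $2$. If $n=2$, this degree is positive, since otherwise $\Gamma$ would lie on a quadric cone. The bounds on $i$ follow.
\end{proof}

We return to $v$. Order the weights so that $a_1\le a_2\le a_3$. Put $x=(1:0:0:0)$, $\ell=\{x_2=x_3=0\}$ and $\Pi=\{x_3=0\}$. If $a_2=a_3$, we take $\Pi$ general in its pencil. If the center of $v$ is a line, then $a_1=e=0$ and $M$ is a quartic form in $x_0,x_1$. If the center is $x$, we call $v$ \emph{tangent} when $a_1<a_2$ and $\ell$ is tangent to $\Gamma$ at $x$.

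\begin{lemma}\label{lemma:reduced}
Let the center of $v$ be $x$. Then $\gimel(X)\ne2.22$, and the divisor of $x_0$ on $V_0$ is reduced. Moreover $\ini(c)=c'$. In suitable coordinates $M=x_0^3x_1$ if $v$ is not tangent. If $v$ is tangent, then $M$ is
$$
x_0^3x_2,\qquad x_0^2(x_0x_2-x_1^2),\qquad x_0^2x_1^2
$$
for $a_2<2a_1$, $a_2=2a_1$, $a_2>2a_1$, respectively.
\end{lemma}

\begin{proof}
Let $t$ be a general affine coordinate at $x$, so that $v(t)=a_1$. Quadratic forms singular at $x$ realize the orders $2,\ldots,6$ on $\Gamma$. So there is a quadratic form $q$ with
$$
q\equiv c+\phi(t)\mod \mathfrak m_xI_\Gamma,\qquad j=\ord\,\phi\ge7 .
$$
We claim that $e<ja_1$.

Suppose not. Then $x_0t^3$ or $x_0t^4$ lies in $R_0$. Let $F$ be a pole of $t$ on $V_0$. By \eqref{eq:mult}, we must have $d\ge6$, $\ord_Ft=-1$, $\ord_Fx_0=3$ and $\ord_F\ini(c)=0$. The part of $q$ of weight $ja_1$ is regular along $F$, while $x_0^2t^j$ has order $6-j<0$. This forces $e=ja_1$ and $j=9$.

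For the same reason, every quadric of order at least $7$ on $\Gamma$ at $x$ has order at least $9$. There are three independent such quadrics, and two of them have independent linear parts. These two cut out a curve that is smooth at $x$ and has contact at least $9$ with $\Gamma$. Its component $C$ through $x$ is not planar, and it lies on the third quadric by B\'ezout's theorem. So $C$ is a twisted cubic whose transform is contracted by $H_2$. But contracted curves have anticanonical degree at most $2$. The claim follows.

Hence $\ini(c)=x_0\,\ini(q)$, and $x_0^2$ divides $M$. The first two assertions follow from \eqref{eq:mult}. The part of $c$ of lowest weight gives the listed forms. It is nonzero in $R_0$, because the relation $x_0x_2=x_1^2$ would make the divisor of $x_0$ nonreduced.
\end{proof}

\begin{lemma}
If $\gimel(X)=2.22$ and $X$ is general, then $\lct(X)\ge1/2$.
\end{lemma}

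\begin{proof}
Otherwise the center of $v$ is a line. On a general plane, $\lambda B$ has degree less than $2$ and an isolated non-klt point. Adding a general line contradicts the connectedness theorem.
\end{proof}

Now let $d\ge5$. By Lemmas~\ref{lemma:surface} and~\ref{lemma:reduced}, either $W=\P^3$, or $W$ is a quadric whose coefficient in $B'$ exceeds $4/3$. In the second case, take a quadratic form $q$ whose part of lowest weight defines $W$, with $b=v(q)$ maximal. Put $y=\ini(q)$. Embed $V$ in $\P(1,1,1,1,2)$ using $q$, and give $q$ the weight $b$. The limit $V''$ of $V$ is the cone over $W$. Let $B''$ be the limit of $B$.

\begin{lemma}\label{lemma:P3-types}
In suitable coordinates, one of the following holds.
\begin{itemize}
\item[(I)] $V_0=\P^3$.
\item[(II)] $W=\{x_0x_3=x_1x_2\}$ and $V_0=V''$. The weights $(a_1,a_2,a_3)$ are proportional to $(1,1,2)$, or $v$ is tangent and they are proportional to $(1,2,3)$.
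\item[(III)] $W=\{x_1x_3=x_2^2\}$, so that $V''=\P(1,1,2,4)$ with coordinates $s,t,x_0,y$ and $(x_1,x_2,x_3)=(s^2,st,t^2)$. Either $V_0=V''$, or $a_1<a_2$ and $B''$ contains $\{ys+t^5=0\}$ with coefficient at least $1/\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be a quadric. Its equation is homogeneous for the weights. If the center is a point, Lemma~\ref{lemma:reduced} excludes the equations $x_0x_k=x_j^2$. This leaves the two stated equations, and these are also the only ones when the center is a line.

If $x_0x_3=x_1x_2$, then $x_0$ and $x_1$ both vanish along a pole of $x_2/x_0$. Likewise $x_0$ and $x_2$ both vanish along a pole of $x_1/x_0$. By \eqref{eq:mult}, only the weights in (II) remain.

Suppose that $V_0\ne V''$. The image of $V_0$ in $V''$ is a surface dominating $W$, and its coefficient in $B''$ is at least $1/\lambda>4/3$. So its equation is linear in $y$. By the maximality of $b$, it does not express $y$ as a quadratic form in the $x_i$. For smooth $W$ there is no other possibility.

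In case (III) the equation must have degree $5$. Since it is homogeneous and irreducible, we get $a_1<a_2$. After changing $q$, it is $ys+t^5$ or $ys+x_0t^3$. In the last case $y/x_0=-x_3^2/x_2$ is not in $R_0$. As $R_0$ is normal, this element has a pole $F$. Then $x_0$ vanishes along $F$, and $\ord_Fx_2>2\,\ord_Fx_3$. So $x_2$ and $x_1=x_2^2/x_3$ vanish along $F$ too. This gives $\ord_FM\ge4$, a contradiction.
\end{proof}

Suppose that $a_1<a_2$. On $V'=\P^3$, let $\nu$ be the monomial valuation along $x_0=x_1=0$ with weights $(2,1)$. Its log discrepancy is $3$. Restrict the degeneration to a general plane $x_3=\gamma x_2$. In the original coordinates these planes tend to $\Pi$. A point of $(\Gamma\cap\Pi)\setminus\ell$ gives a point of the rescaled curve with
$$
x_0/x_2=O(\eps^{a_2}),\qquad x_1/x_2=(\vartheta+o(1))\,\eps^{a_2-a_1},
$$
where $\vartheta$ records its direction from $x$. So, if the center of $v$ is $x$, Lemma~\ref{lemma:collision} gives
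\begin{equation}\label{eq:nu}
\nu(B')\ge1\ \text{ if }\Gamma\cap\Pi\not\subset\ell,\qquad \nu(B')\ge2\ \text{ if }(x,\ell,\Pi)\text{ is not bad}.
\end{equation}
In this situation $\nu(M)\ge6$ by Lemma~\ref{lemma:reduced}.

\begin{lemma}
If $\gimel(X)=2.17$ and $X$ is general, then $\lct(X)\ge3/5$.
\end{lemma}

\begin{proof}
Assume that $\lambda<3/5$. We test \eqref{eq:lc}. In case (II), the form $M$ has multiplicity at least $6$ along $x_0=x_1=x_2=0$, and $6(1-\lambda)>2$. In case (III) we have $V_0=V''$, since $5/\lambda>8$. If the center is a point, then $M$ has order at least $10$ for the weights $(3,1)$ on $(x_0,s)$, and $10(1-\lambda)>4$. If it is a line, then $M$ has order $8$ for the weights $(2,1)$, and $8(1-\lambda)>3$.

So we are in case (I). If the center is a point, then $v$ is tangent by \eqref{eq:mult}. Then \eqref{eq:nu} gives $\lambda+6(1-\lambda)\le3$, which is false.

Let the center be $\ell$. We show that $v(B)\le\frac53(a_2+a_3)$, contrary to \eqref{eq:goal}. Lemma~\ref{lemma:along-line} gives $v(B)\le\max(\frac52a_3,\,a_2+2a_3)$, which suffices if $a_3\le2a_2$.

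Otherwise write $B=a\Pi+\Omega$ with $\Pi\not\subset\Omega$, and let $j$ be the coefficient of $\ell$ in $\Omega|_\Pi$. Then $v(B)\le ja_2+aa_3$ and $a\le3/2$. So it suffices to show that $j+2a\le5$. This is clear for $a\le1$. For $a>1$, intersecting with trisecants shows that $\Omega$ contains $\sigma(E')$ with coefficient at least $a-1$. The section of this elliptic scroll by $\Pi$ has a component of degree at least $3$. Hence $j\le4-a-3(a-1)$, which suffices.
\end{proof}

\begin{lemma}
If $\gimel(X)\in\{2.9,2.12\}$ and $X$ is general, then $\lct(X)\ge3/4$.
\end{lemma}

\begin{proof}
We may assume that planes have coefficient at most $1$ in $B$. For $d=7$ this is automatic. For $d=6$ it holds for one of the two contractions, because $D$ cannot contain members of both $|H_1|$ and $|H_2|$ with coefficients greater than $1$.

\emph{Case} (I). If the center is $x$, $a_1<a_2$ and the flag is not bad, then \eqref{eq:lc} and \eqref{eq:nu} give $2\lambda+6(1-\lambda)\le3$, which is false. In all other cases $e=a_1$. Put $u_i=a_i-a_1$ and $\theta=2u_2-u_3$. We contradict \eqref{eq:goal} by showing that
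$$
v(B)\le\Theta:=a_1+\tfrac43(a_2+a_3)=\tfrac{11}3a_1+2u_3+\tfrac23\theta .
$$
Define $a$ and $j$ as in the previous proof. Since $\Gamma\cap\Pi\not\subset\ell$, we have $a+j\le3$. Hence
$$
v(B)\le a_1+2a_2+a_3=\Theta+\tfrac13(\theta+a_1).
$$
This settles the range $\theta\le-a_1$. For $\theta\ge0$, Lemma~\ref{lemma:along-line} gives
$$
v(B)\le(4-m)a_1+(m-i)a_2+ia_3\le2a_1+2a_3+\tfrac12\theta=\Theta+\tfrac16(2a_1-\theta).
$$
This settles the range $\theta\ge2a_1$. So we may assume that $-a_1<\theta<2a_1$, and then the center is $x$.

If $a_1=a_2$, then $u_3<a_1$, and Lemma~\ref{lemma:cone} gives $v(B)\le(3+\kappa)a_1+(2-3\kappa)u_3\le\Theta$. Otherwise the flag is bad. Intersect $\Phi$ with the conics that are tangent to $\Pi$ at $\ell$ and pass through the two marked lines of Lemma~\ref{lemma:P3-general}(5). We find a monomial of $\Phi$ whose exponents in $x_2,x_3$ satisfy $i_2+2i_3\le2(\deg\Phi-p)$. Since also $i_2+i_3\le\deg\Phi$, we get
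$$
i_2u_2+i_3u_3\le(\deg\Phi-p)u_3+p\max(\theta,0).
$$
The curve $K$ has multiplicity at most $2$ at $\ell$, and $p\le1-\kappa$. Therefore
$$
v(B)\le(3+\kappa)a_1+(2-\kappa)u_3+(1-\kappa)\max(\theta,0).
$$
The right side is at most $\Theta$ for $\kappa=0$ and for $\kappa=2/3$, hence for all $\kappa$ in between.

In the remaining cases put $S=\{q=0\}$. Write $B=aS+\Omega$ with $S\not\subset\Omega$, so that $a\le2/3$. Let $a'\in(4/3,2]$ be the coefficient of $W$ in $B'$, and let $v_1$ be the monomial valuation with weights $a_1,a_2,a_3$.

\emph{Case} (II) \emph{with weights} $(1,1,2)$. Here $v$ is monomial in $x_1,x_2,q$, and \eqref{eq:goal} reads $v(B)>(7+4b)/3$. Intersect $\Omega$ with the conics on $S$ through $x$ and a point given by Lemma~\ref{lemma:P3-general}(3). We get $v(B)\le ab+7-4a$, and so $b<7/2$.

Take a monomial of $B'-a'W$ of degree $n$ in $x_1,x_2$ and of degree $k$ in $x_3$. Then $\mu\le a'+n+k$. Lemma~\ref{lemma:cone} gives $2a'+n+2k=v_1(B)\le\mu+2$, and so $k\le2-a'$. Since $n+k\le4-2a'$, we get $v_1(B)\le6-a'$. Thus
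$$
v(B)\le v_1(B)+a'(b-2)\le6+a'(b-3)\le(7+4b)/3,
$$
a contradiction.

\emph{Case} (II) \emph{with weights} $(1,2,3)$. Now \eqref{eq:goal} reads $v(B)>(10+4b)/3$. Lemma~\ref{lemma:P3-general}(3) gives a pencil of twisted cubics on $S$ that are tangent to $\ell$ at $x$ and contain two more points of $\Gamma$. Hence $v(B)\le ab+10-6a$, and so $b<5$.

By \eqref{eq:nu}, we have $\nu(B'-a'W)\ge2-a'$. So the weight of $B'-a'W$ is at most $3(4-2a')-\frac32(2-a')$. Thus
$$
v(B)\le v_1(B)+a'(b-3)\le9+a'(b-\tfrac92)\le(10+4b)/3,
$$
a contradiction.

\emph{Case} (III). Here $S$ is a cone with vertex $x$. Suppose first that all $a_i$ equal $1$. Then \eqref{eq:goal} reads $v(B)>1+4b/3$. The bound $v(B)\le ab+4-2a$ gives $b<5/2$. Lemma~\ref{lemma:cone} then gives the contradiction
$$
v(B)\le3+\kappa+\tfrac12(3-4\kappa)(b-2)\le1+4b/3 .
$$

Let $a_1<a_2$, and let $\nu$ now have weights $(2,1)$ on $(x_0,s)$. We claim that $\nu(B'')\ge2$. Restrict the degeneration to $y=\gamma x_3^2$ for general $\gamma$. In the original coordinates this is the cone $q=\gamma\eps^{b-2a_3}x_3^2$. We use $x_0/x_3$ and $x_2/x_3$ as coordinates on it.

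If $b\ge2a_3$, these cones tend to an irreducible cone. By Lemma~\ref{lemma:P3-general}(2), it contains points of $\Gamma\setminus\{x\}$ on two rulings other than $\ell$. After rescaling, they have $x_0/x_3=O(\eps^{a_3})$ and $x_2/x_3=(\vartheta+o(1))\eps^{a_3-a_2}$, with different $\vartheta$. If $b<2a_3$, the cones tend to $2\Pi$. A point of $(\Gamma\cap\Pi)\setminus\ell$ then gives two points with $x_0/x_3=O(\eps^{b/2})$ and $x_2/x_3=(\pm\vartheta+o(1))\eps^{b/2-a_2}$, where $\vartheta\ne0$. In both cases Lemma~\ref{lemma:collision} proves the claim.

If $V_0=V''$, then $\nu(M)\ge7$, and \eqref{eq:lc} gives $\lambda\ge4/5$. Otherwise remove the surface $ys+t^5=0$ from $B''$. This does not change $\nu(B'')$, and what remains has degree less than $4/3$ on $\P(1,1,2,4)$. So $\nu(B'')<4/3$, a contradiction.
\end{proof}

\section{Blow ups of the quadric}\label{section:quadric}

Let $V=Q$. The curve $\Gamma$ has no trisecant lines. For $x\in Q$, let $T_x$ be the tangent hyperplane section, which is a cone with vertex $x$.

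\begin{lemma}\label{lemma:Q-general}
No plane has contact greater than $3$ with $\Gamma$ at a point. For $x\in\Gamma$, the set $\Gamma\cap T_x$ has at least $d-2$ points. Let $d\ge6$, let $S$ be a hyperplane section, and let $x$ be the vertex of $S$ or a point of $\Gamma\cap S$. Then $\Gamma\cap S$ does not lie on two lines of $S$ through $x$.
\end{lemma}

\begin{proof}
The first claim is clear for $d=4$. For $d=8$ it holds because a general curve has only ordinary Weierstrass points. Everything else follows from Remark~\ref{remark:count}. For $d=6$, a plane with contact $4$ lies in a hyperplane with contact $5$, which gives $5$ conditions on $4$ parameters. Two coincidences in $\Gamma\cap T_x$ give $2$ conditions on $1$ parameter. The last claim excludes $d-2$ conditions on $3$ parameters for cones, and $d-1$ conditions on $4$ parameters for smooth sections.
\end{proof}

If the center of $v$ is a point $x$, choose the basis so that $T_x=\{x_4=0\}$ and $a_1\le a_2\le a_3$. We may write $Q$ as $x_0x_4=g(x_1,x_2,x_3)$. We call $v$ \emph{tangent} if $a_1<a_2$ and $\Gamma$ is tangent at $x$ to $\ell=\{x_2=x_3=x_4=0\}$.

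If the center is a line, choose the basis so that this line is $\ell$, the equation of $Q$ is $x_0x_4=x_1x_3-x_2^2$, and $a_3\le a_4$. Put $x=(1:0:0:0:0)$. In this case $M$ is a cubic form in $x_0,x_1$.

\begin{lemma}\label{lemma:Q-types}
If the center of $v$ is a point, then $\ini(c)$ is $x_0$ times a linear form of weight $a_1$, unless $v$ is tangent. If $v$ is tangent, it is $x_0x_2$, $x_0x_2-x_1^2$ or $x_1^2$, for $a_2<2a_1$, $a_2=2a_1$ or $a_2>2a_1$, respectively. For either kind of center, $V'$ has one of the following equations in suitable coordinates:
\begin{itemize}
\item[(Q1)] $x_0x_4=x_1x_3-x_2^2$;
\item[(Q2)] $x_1x_3=x_2^2$, where $a_4>2a_2$;
\item[(Q3)] $x_0x_4=x_1x_2$, where the center is a point and $a_2<a_3$;
\item[(Q4)] $x_0x_4=x_2^2$, where $v$ is tangent and $a_2\ge2a_1$;
\item[(Q5)] $x_0x_4=x_1x_3$, where $v$ is tangent and $a_2\le2a_1$.
\end{itemize}
We have $V_0=V'$, with one possible exception. In case (Q2) with $a_1<a_2$, write $(x_1,x_2,x_3)=(s^2,st,t^2)$. Then $W$ may be the cubic cone $x_4s=t^3$.
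\end{lemma}

\begin{proof}
Let the center be a line. Then $V'$ is (Q1), (Q2) or $x_0x_4=x_1x_3$. In the last case $x_0$ and $x_1$ vanish along a common divisor of $V_0$, contrary to \eqref{eq:mult}.

Let the center be a point. The claim about $\ini(c)$ is clear unless $v$ is tangent. In that case the part of $c$ of lowest weight is that of $l(x_2,x_3)-\gamma x_1^j$, where $l$ is a general linear form and $j\in\{2,3\}$. If $j=3$, then $g$ contains $x_1^2$.

Suppose that this part vanishes in $R_0$. For $j=3$ this contradicts \eqref{eq:mult}. For $j=2$, the form $g$ cannot contain $x_1^2$, since $x_4$ and $l$ have independent initial forms. So $\ell\subset Q$, and $x_4$ has order exactly $3$ on $\Gamma$ by Lemma~\ref{lemma:Q-general}. Then $x_4/x_0$ is a nonzero multiple of $(x_1/x_0)^3$ on $V_0$, which again contradicts \eqref{eq:mult}. Hence $\ini(c)=c'$.

The part of $g$ of lowest weight is $x_1x_3-x_2^2$, $x_1x_2$, $x_1x_3$, $x_2^2$, or the square of a linear form of weight $a_1$. In the last case, along some divisor $x_0$ vanishes to order at least $2$ and $\ini(c)$ vanishes too. So this case is impossible, and $j=2$. The same argument gives the restrictions in (Q4). Those in (Q5) come from a divisor along which $x_0$ and $x_1$ vanish.

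By \eqref{eq:mult}, $W$ is not a curve. If it is a surface, then its coefficient in $B'$ exceeds $3/2$, and it lies in no hyperplane. So $V'\cong\P(1,1,2,2)$ has rank $3$, and $W$ has weighted degree $3$. The irreducible equations of this degree that are homogeneous for the weights are as follows. In (Q2) they are $x_4s=t^3$ and, if the center is a point, $x_0t=s^3$. In (Q4) the only one is $x_3s=t^3$, where $(x_0,x_2,x_4)=(s^2,st,t^2)$. The last two make $x_3/x_0$ a cube, which is impossible.
\end{proof}

The quadric $V'$ contains the line $L=\{x_0=x_1=x_2=0\}$ and is smooth at its general point. As before, we restrict the degeneration to $x_4=\gamma x_3$ and apply Lemma~\ref{lemma:collision}.

In cases (Q3) and (Q4), we have $\mult_LM\ge4$. Suppose that each hyperplane containing the plane $x_3=x_4=0$ meets $\Gamma$ outside this plane. Then $\mult_LB'\ge1$, and \eqref{eq:lc} gives
\begin{equation}\label{eq:Q34}
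\lambda+4(1-\lambda)\le2,\quad\text{that is,}\quad\lambda\ge2/3 .
\end{equation}

In cases (Q1) and (Q2) with $a_1<a_2$, let $\nu$ be the valuation along $L$ with weights $(2,1)$ on $(x_0,x_2)$. Then $\nu(x_1)=2$. So $\nu(M)=6$, except that $\nu(M)=5$ if $v$ is tangent and $a_2\le2a_1$. If $a_3=a_4$, the center is $\ell$, and we take $x$ general on it. Suppose that $k\le2$ rulings of $T_x$ other than $\ell$ meet $\Gamma\setminus\{x\}$. The resulting points have $x_0/x_3=O(\eps^{a_3})$ and $x_2/x_3=(\vartheta+o(1))\eps^{a_3-a_2}$, with different $\vartheta$. Hence
\begin{equation}\label{eq:Q12}
\nu(B')\ge k,\qquad\text{and}\qquad k\lambda+(1-\lambda)\nu(M)\le3\ \text{ if }V_0=V'.
\end{equation}
If $W$ is the cubic cone, then $\nu(W)=0$, and the rest of $B'$ has weighted degree at most $6-3/\lambda$. So in that case
\begin{equation}\label{eq:cubic}
k\le6-3/\lambda .
\end{equation}

\begin{lemma}
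If $\gimel(X)\in\{2.7,2.13\}$ and $X$ is general, then $\lct(X)\ge2/3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:Q-general}, inequality \eqref{eq:Q34} applies, and we can take $k=2$ in \eqref{eq:Q12} and \eqref{eq:cubic}. This excludes (Q3), (Q4), and also (Q1), (Q2) with $a_1<a_2$.

Write $B=aT_x+\Omega$ with $T_x\not\subset\Omega$. Then $a\le1$, and $\Omega|_{T_x}$ has order at most $3-a$ at the vertex. In particular $\mu=\mult_xB\le4$. In cases (Q1) and (Q2) with $a_1=a_2=a_3=1$, we get $v(B)\le aa_4+3-a\le1+\frac32a_4$. This contradicts \eqref{eq:goal}.

In case (Q5), put $u_i=a_i-a_1$. Then $u_2\le a_1$, $u_2\le u_3\le2u_2$ and $e=a_2$. By Lemma~\ref{lemma:Q-general}, the cone $T_x$ meets $\Gamma$ transversally at three or more points. The transforms of the corresponding secants have normal bundle $\O\oplus\O(-1)$. By Lemma~\ref{lemma:line}, the tangent cone of $B$ has multiplicity at least $\mu-2$ at three points of the conic $g=0$ other than $\ell$.

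Let $\kappa\le2$ be the coefficient of this conic in the tangent cone. The residual curve meets the conic at $\ell$ with multiplicity at most
$$
2(\mu-2\kappa)-3(\mu-2-\kappa)=6-\mu-\kappa .
$$
So it has a monomial with $i_2+2i_3\le6-\mu-\kappa$. Hence
$$
v(B)\le\mu a_1+\kappa u_3+(6-\mu-\kappa)u_2\le4a_1+2u_3\le a_2+\tfrac32(a_1+a_3),
$$
contrary to \eqref{eq:goal}.
\end{proof}

\begin{lemma}
If $\gimel(X)=2.21$ and $X$ is general, then $\lct(X)\ge4/7$.
\end{lemma}

\begin{proof}
The fibers of $E'\to\Gamma'$ are the transforms of the secant and tangent lines of $\Gamma$ that lie in $Q$. We are free to interchange the two contractions of $X$.

\emph{Suppose that the center of $v$ on $X$ is a point $P$.} Then $P\in E\cap E'$. Let $x\in\Gamma$ and $x'\in\Gamma'$ be its images, and let $f'$ be the fiber of $E'$ through $P$. We claim that for one of the two contractions $\Gamma\cap T_x\not\subset\sigma(f')$.

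Suppose that this fails for $\sigma$. Then $T_x$ cuts out $2x+2y$ or $3x+y$ on $\Gamma$, where $y\ne x$ and $\sigma(f')=xy$. In the first case $f_x$ meets $E'$ only at $P$. So it maps to the tangent line of $\Gamma'$ at $x'$, and the claim holds for the second contraction by Lemma~\ref{lemma:Q-general}. In the second case the tangent line at $x$ is the fiber over a point $y'\ne x'$ of $\Gamma'$. This fiber meets only one fiber of $E$, so $T_{y'}$ cuts out $2y'+2x'$. The tangent line of $\Gamma'$ at $x'$ then lies in the plane tangent to the quadric along $x'y'$, so it does not lie in the quadric. Thus $T_{x'}$ has order $2$ at $x'$. It differs from $T_{y'}$, so it meets $\Gamma'$ outside $x'y'$. The claim follows, and we use that contraction.

In case (Q3), the form $M$ has order at least $7$ for the weights $(2,1)$ on $(x_1,x_2)$ along $L$. Then \eqref{eq:lc} gives $\lambda\ge4/7$. In case (Q4), the form $x_4$ has order $3$ on $\Gamma$ at $x$, and the other hyperplanes through $x_3=x_4=0$ have order $2$. So \eqref{eq:Q34} applies.

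Consider (Q1), (Q2) and (Q5). We have $a_1<a_2$, since the center on $X$ is not $f_x$. Suppose that $v$ is tangent and $a_2\le2a_1$. The ideal of $\Gamma$ is generated by $\xi_i=x_i-\phi_i(x_1)$ for $i=2,3$, where $\phi_3$ has order exactly $2$. The function $\xi_2/\xi_3$ is regular at both points of $f_x\cap E'$. But its value under $v$ is negative, or its residue is nonconstant. This contradicts $P\in E'$.

So (Q5) does not occur, and $\nu(M)=6$. Moreover, we can take $k=1$. Indeed, if $\Gamma\cap T_x\subset\ell$, then $\ell$ is a secant whose transform contains $P$, contrary to our choice of contraction. Now \eqref{eq:Q12} and \eqref{eq:cubic} give $\lambda\ge3/5$.

\emph{Suppose that the center on $X$ is a curve.} Choose a contraction that does not contract it, so that the center on $Q$ is $\ell$. If we can take $k=1$, we conclude as above. This is always possible in case (Q1). So we are in case (Q2), and $\Gamma\cap T_x\subset\ell$.

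Assume that $W$ is the cubic cone. The rest of $B'$ has weighted degree less than $1$, so the limit of $\Gamma$ lies on $W$. The orbits on $W$ that start at a point of $\ell\setminus\{x\}$ have $x_2x_3x_4\ne0$. Hence, at each point of $\Gamma\cap\ell$ other than $x$, the orders of $x_2,x_3,x_4$ on $\Gamma$ are proportional to $1,2,3$. The order of $x_4$ at $x$ is $0$, $2$ or $3$. So the orders of $x_4$ cannot add up to $4$, a contradiction.

Thus $v$ is monomial along $\ell$, with weights $(1,w)$ on $(x_2,x_4)$ up to scaling, and $w>2$. By \eqref{eq:goal}, we have $v(B)>\frac74(1+w)$.

The weights $(0,0,1,2,2)$ preserve $Q$. Let $n$ be the coefficient of $T_x$ in the limit of $B$ under these weights. The rest of the limit has multiplicity at least $1$ along $L$. So $n\le2$, and the limit has weight at most $5$. Hence $v(B)\le5+2(w-2)$, which forces $w>3$.

Finally, write $B=aT_x+\Omega$ with $T_x\not\subset\Omega$, so that $a\le3/2$. Let $j$ be the coefficient of $\ell$ in $\Omega|_{T_x}$. We claim that $j\le7-3a$. This is clear for $a\le1$. For $a>1$, the divisor $\Omega$ contains $(a-1)\sigma(E')$. The curve $\sigma(E')\cap T_x$ has a component other than $\ell$, since the transform of $\ell$ has $H_2$-degree at most $2$ and cannot dominate $\Gamma'$. The claim follows. Therefore $v(B)\le aw+7-3a\le\frac74(1+w)$, a contradiction.
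\end{proof}

\section{Blow ups of del Pezzo threefolds}\label{section:dP}

Let $\gimel(X)$ be $2.16$, $2.20$ or $3.13$. Then $X$ is the blow up of $V$ along $\Gamma$, where $\Gamma\subset V$ is, respectively, a conic on $V_4$, a twisted cubic on $V_5$, or a curve of bidegree $(2,2)$ on the flag variety $V_6\subset\P^2\times\P^2$. In the last case both projections of $\Gamma$ are smooth conics. In the first two cases we take $X$ general.

Let $H_1$ be the pull back of the hyperplane class, and let $E$ be the exceptional divisor. The class $H_2=H_1-E$ defines a conic bundle, whose fibers are the conics meeting $\Gamma$ twice. The normal bundle of $\Gamma$ is $\O_{\P^1}(1)^{\oplus2}$ on $V_4$ and $\O_{\P^1}(2)^{\oplus2}$ on $V_5$. So the $1$-jets of $\Gamma$, and on $V_5$ also its $2$-jets, avoid any given set of codimension $2$.

No component of a fiber lies in $E$. All fibers are reduced. Indeed, a double fiber would make $\Gamma$ tangent to the plane of a double line. On $V_4$ and $V_5$ such directions have codimension $2$, and $V_6$ contains no planar double lines.

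Let $D\qlineq-K_X$ be effective, and let $\lambda<1/2$.

\begin{lemma}\label{lemma:nodes}
Every point of $\LCS(X,\lambda D)$ lies in $E$ and is a singular point of its fiber.
\end{lemma}

\begin{proof}
The locus lies in $E$, because $\lct(V)=1/2$ by \cite[\S6]{CS08}. On a $\P^1$-bundle, the non-klt locus of a divisor of relative degree less than $1$ is a union of fibers (see \cite[\S2]{CS08}). Near a reducible fiber, we can contract either component analytically and apply this fact. So, if the locus contained a smooth point of a fiber, it would contain a component of that fiber. This is impossible.
\end{proof}

Let $P$ be such a point. Its image $o\in\Gamma$ lies on two lines $\ell',\ell''$. The tangent line of $\Gamma$ at $o$ lies in their plane and differs from both. Choose local coordinates $x,y,s$ in which $\ell'$ and $\ell''$ are the $x$-axis and the $y$-axis, and give them the weights $1,1,2$.

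\begin{lemma}\label{lemma:model}
The lines $\ell'$ and $\ell''$ have trivial normal bundles. In suitable coordinates, their deformations are the fibers of maps with initial forms $(y,s)$ and $(x,s-xy)$. The curve $\Gamma$ degenerates to $\Gamma_0=\{(z,z,\gamma z^2)\}$, where $\gamma\ne0,1$.
\end{lemma}

\begin{proof}
If both normal bundles are trivial, the initial forms can be taken to be $(y,s+\alpha xy)$ and $(x,s+\beta xy)$. The difference $\alpha-\beta$ is the Frobenius obstruction of the plane field spanned by the two lines. It does not vanish identically, since $V$ contains no planes or quadric surfaces. On $V_6$, which is homogeneous, it vanishes nowhere. There $\gamma\ne0,1$, because the projections of $\Gamma$ are smooth conics.

On $V_4$ and $V_5$, being tangent to the plane of two lines is one condition on a $1$-jet. So $o$ avoids any given proper closed subset. Hence the normal bundles are trivial and $\alpha\ne\beta$, and we can arrange that $(\alpha,\beta)=(0,-1)$. On $V_5$, the condition $\gamma\in\{0,1\}$ is a second condition on the $2$-jet, so it fails.

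On $V_4$, there are four distinct lines through $o$. So some hyperplane section has quadratic part $s(c_1x+c_2y+c_3s)$ at $o$, with $c_1c_2\ne0$. It has degree $1$ on lines, so its initial form is $c_1xs+c_2y(s-xy)$. It has order at least $3$ on the conic $\Gamma$, and hence contains it. Thus $c_1\gamma+c_2(\gamma-1)=0$, and $\gamma\ne0,1$.
\end{proof}

\begin{lemma}
One has $\lct(X)\ge1/2$.
\end{lemma}

\begin{proof}
We show that $(X,\lambda D)$ is klt at $P$. Embed $\mathbb A^3$ in $V_6$ by $\big((1:y:s),(1:x:s-xy)\big)$. The initial form of the image of $D$ in $V$ has degree at most $2$ on the fibers of both maps in Lemma~\ref{lemma:model}. So it defines a divisor $B_0\qlineq-K_{V_6}$, and $\mult_{\Gamma_0}B_0\ge1$.

Let $X_0$ be the blow up of $V_6$ along $\Gamma_0$. Then $\gimel(X_0)=3.13$, and $B_0$ gives an effective divisor $D_0\qlineq-K_{X_0}$. The torus acts with weights $(1,1,1)$ at the point $P_0$ corresponding to $P$. Near this point $D_0$ is the tangent cone of $D$ at $P$. So it is enough to show that $(X_0,\lambda D_0)$ is klt at $P_0$.

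The weighted orders of $B_0$ at the origin and at the opposite fixed point add up to $8$. The latter point lies on $\Gamma_0$, since $\gamma\ne0,1$. So the order at the origin is at most $7$, and $\mult_{P_0}D_0\le6$. As $D_0$ is a cone and $6\lambda<3$, it remains to show that $\LCS(X_0,\lambda D_0)$ is finite.

Otherwise, by Lemma~\ref{lemma:nodes}, this locus is the curve of nodes, which maps onto the discriminant conic. It meets a general $S\in|H_2|$ in two points. But
$$
-(K_S+\lambda D_0|_S)\qlineq\big((1-2\lambda)H_1+\lambda E\big)\big|_S
$$
is nef and big, because $E|_S$ is an irreducible curve of self-intersection $2$. This contradicts the connectedness theorem.
\end{proof}

\section{Double covers of $\P^1\times\P^2$}\label{section:double}

Let $X$ be general with $\gimel(X)=2.2$. It is given by $w^2=\beta(t;x,y)$, where $\beta$ has bidegree $(2,4)$. We have $-K_X=H_1+H_2$, where $H_1$ defines a fibration into del Pezzo surfaces of degree $2$ and $H_2$ defines a conic bundle. These two classes span the effective cone.

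By generality, each branch quartic has at most one node, and no branch at a node has a flex. The flexes of the quartics sweep out an irreducible curve, by Bertini's theorem.

Let $F$ be a fiber, and let $B\qlineq-K_F$ be effective. By Theorem~\ref{theorem:dP2} and convexity, the pair $(F,\frac34B)$ is lc. The pair $(F,\frac56B)$ is lc over ordinary flexes, and $(F,B)$ is lc away from flexes and nodes.

\begin{lemma}
One has $\lct(X)\ge7/8$.
\end{lemma}

\begin{proof}
Suppose that $D\qlineq-K_X$ is effective and that $T=v(D)>\frac87A$ for a divisorial valuation $v$, where $A=A_X(v)$. All coefficients of $D$ are at most $1$. So $(X,D)$ is lc away from flexes and nodes, by inversion of adjunction. By connectedness, a general fiber contains at most one non-lc point. Hence $(X,D)$ is lc outside a finite set, and the center of $v$ is a flex or a node $P$.

By Nadel vanishing, the multiplier ideal of $(1-\eps)D$ is $\mathfrak m_P$. Therefore
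\begin{equation}\label{eq:nadel}
v(\mathfrak m_P)\ge T-A .
\end{equation}
If $(X,S+\frac34D)$ is lc at $P$ for some surface $S\ni P$, then $A\ge T-A+\frac34T$, a contradiction. Let $F$ and $C$ be the fibers of the two fibrations through $P$. Write $D=aF+\Omega$ with $F\not\subset\Omega$. The case $a=0$ is excluded by taking $S=F$.

\emph{Suppose that $F$ is singular at $P$.} Intersecting with anticanonical curves of $F$ through $P$ gives $\mult_P\Omega\le1$. On $\P^2$, half of a smooth conic plus an effective divisor of degree at most $1$ is lc. To see this, degenerate the divisor, under the stabilizer of the conic, to a combination of the conic and a tangent line. Blowing up $P$, we obtain the first of the inequalities
$$
\tfrac12v(F)+v(\Omega)+v(\mathfrak m_P)\le A,\qquad v(F)+\tfrac34v(\Omega)\le A .
$$
The second one is inversion of adjunction. Adding them with weights $2/5$ and $4/5$ gives $T+\frac25v(\mathfrak m_P)\le\frac65A$. With \eqref{eq:nadel}, this gives $T\le\frac87A$.

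\emph{Suppose that $F$ and $C$ are smooth at $P$.} Then $P$ is a flex, and we may assume that $\beta=t+y+\ldots$ at $P$. There is a unique divisor $t+y+t(c_1x+c_2y)=0$ on which $\beta$ vanishes to order at least $3$. The order is exactly $3$ by generality, since three coefficients of the cubic term are free while $P$ moves in a curve.

Let $S\in|H_2|$ be general through $P$, and put $G=F\cap S$. Then $D_S=D|_S\qlineq G+C$, where $G^2=C^2=0$ and $G\cdot C=2$. The curves in $|G+C|$ that are singular at $P$ form a pencil, whose tangent cones span $\langle w^2,t^2\rangle$. One member is $G+C$, with a tacnode at $P$. One has an ordinary cusp there, and the others have nodes. All have threshold at least $3/4$ at $P$.

The pair $(S,\frac34D_S)$ is not lc at $P$. So its log pull back is not lc at some point $P_1$ over $P$ on the blow up of $P$. The multiplicities $m\ge m_1$ of $D_S$ at $P$ and $P_1$ satisfy $m+m_1>8/3$. Let $Z$ be the member of the pencil whose transform contains $P_1$. By convexity, we may assume that $D_S$ omits a component of $Z$.

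If $Z$ is irreducible, then $4\ge2m+m_1$, which is impossible. So $Z=N+N'$ with $N'$ omitted, and $D_S\cdot N=D_S\cdot N'=2$. The transform of $N'$ cannot contain $P_1$. Hence $Z\ne G+C$, so that $N^2=-1$ and $N\cdot N'=3$. Let $n$ be the coefficient of $N$ in $D_S$. Intersecting with $N'$ gives $m\le2-2n$, so $n<1/3$. Adjunction on the transform of $N$ gives $2+2n>8/3$, a contradiction.

\emph{Suppose that $C$ is singular at $P$.} There are finitely many such flexes. By generality, we may assume that $\beta=y+tx+x^3+\ldots$, where the omitted terms have higher weight for the weights $(2,4,6)$ on $(x,t,y)$. Let $S_0=\{y=0\}\subset X$. The initial form of $F+S_0$ is $t(w^2-tx-x^3)$, which has threshold $9/10$. By convexity, we may change $D$ and $v$ so that $D$ omits $F$ or $S_0$. The first option is excluded above. Intersecting $D$ with general anticanonical sections of $S_0$ through its node $P$, we get $\mult_PD\le2$.

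Near $C$ the conic bundle has the form $\xi\eta=y'$, where $x,y'$ are coordinates on the base. The tangent plane of $F$ is $\xi-\eta=\gamma x$ for some $\gamma$. Every monomial $\xi^i\eta^jx^k$ of $D$ has $|i-j|\le1$. Divide the tangent cone of $D$ by the highest possible power of $x$, and set $x=0$. We see that the tangent plane of $F$ has coefficient at most $1$ in this cone.

Let $S$ be a general smooth surface through $P$. Since $(S,\frac34D|_S)$ is not lc, there is a valuation $u$ on $S$ with $u(D)>\frac43(1+b)$, which is monomial with weights $(1,b)$, $b\ge1$, in suitable coordinates (see \cite{Ka17}). If $u(F)>1$, the previous paragraph gives $u(D)\le2+(b-1)$, which is false. So $u(F)=1$.

The pair $(X,F+\frac56\Omega)$ is lc at $P$. Restricting its log pull back to the transform of $S$ on the blow up of $P$, we get $u(\Omega)\le\frac65(1+b)$. Hence $a>\frac2{15}(1+b)$, and
$$
u(D)\le a+(2-a)b\le2b-\tfrac2{15}(b^2-1)<\tfrac43(1+b).
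$$
This contradiction proves the lemma.
\end{proof}

\section{Upper bounds}\label{section:bounds}

The next two lemmas complete the proof of Theorem~\ref{theorem:main}.

\begin{lemma}
If $\gimel(X)=2.17$, then $\lct(X)\le3/5$. If $\gimel(X)=2.21$, then $\lct(X)\le4/7$.
\end{lemma}

\begin{proof}
Let $\sigma\colon X\to Q$ be the blow up of $\Gamma$, which is an elliptic quintic or a twisted quartic, respectively. The points whose tangent line lies in $Q$ are the zeros of a section of $\O_\Gamma(2)\otimes\omega_\Gamma^2$. This bundle has positive degree, so such a point $x$ exists. Write $Q$ as $x_0x_4=x_1x_3-x_2^2$, with this tangent line as the $x_1$-axis. The orders of $x_2,x_3,x_4$ on $\Gamma$ at $x$ are at least $2,2,3$. So the six monomials
$$
x_1x_4,\quad x_2x_3,\quad x_2x_4,\quad x_3^2,\quad x_3x_4,\quad x_4^2,
$$
and also $x_2^2$, restrict to sections of $\O_\Gamma(2)(-4x)$.

For the quartic, this bundle has five sections. So a nonzero combination $c$ of the six monomials vanishes on $\Gamma$. Put $D=\sigma^*\mathrm{div}(x_4c)-E\in|-K_X|$. Let $v$ have weights $(1,2,3)$ on $(x_1,x_2,x_3)$. Then $v(E)=2$, $A_X(v)=4$ and $v(D)\ge4+5-2=7$.

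For the quintic, the bundle has six sections, and we use all seven monomials. The weights $(1,2,2)$ give $A_X(v)=3$ and $v(D)\ge3+4-2=5$.
\end{proof}

\begin{lemma}
If $\gimel(X)=2.2$ and $X$ is general, then $\lct(X)\le7/8$.
\end{lemma}

\begin{proof}
Quartics with a hyperflex form a hypersurface. So some smooth fiber, say $t=0$, has a hyperflex. Let $y=0$ be its tangent line. The valuation with weights $(1,2,4)$ on the local coordinates $(x,w,t)$ has log discrepancy $7$. Its value on the anticanonical divisor $ty=0$ is at least $8$.
\end{proof}

\begin{lemma}
If $\gimel(X)=2.6$ and $X$ is general, then $\lct(X)\le5/6$.
\end{lemma}

\begin{proof}
Here $X\subset\P^2\times\P^2$ has bidegree $(2,2)$. There is a complete curve of pairs of lines $\ell_1\times p_2$ and $p_1\times\ell_2$ on $X$ that meet at $P=(p_1,p_2)$. Restrict the equation of $X$ to $\ell_1\times\ell_2$, and take its mixed second derivative at $P$. This is a section of the pull back of $\O(1,1)$ from the product of the dual planes. The degree is positive, so the section has a zero.

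At such a zero, the restricted equation has a triple point at $P$. Give weight $1$ to the coordinates along $\ell_1$ and $\ell_2$, and weight $3$ to the equations of these lines. The resulting valuation on $X$ has log discrepancy $5$. Its value on the product of the two equations is at least $6$.
\end{proof}

\begin{remark}\label{remark:3-16}
Let $\gimel(X)=3.16$, so that $X$ is the blow up of $\P^3$ at a point $O$ and then along a twisted cubic through $O$. Let $E$ be the exceptional surface over $O$. Let $S$ be the transform of the osculating plane at $O$, and let $F$ be the transform of the cone over the cubic with vertex $O$. Then $2S+F+2E\sim-K_X$. The surface $S$ has a double point lying on $E\cap F$, so this divisor has a point of multiplicity $7$. Hence $\lct(X)\le3/7$, whereas \cite{CS08} lists $1/2$.
\end{remark}

\appendix
\section{The table}\label{section:table}

The last column refers to a general member of the family.

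\begin{center}\small
\begin{tabular}{|c|c|l|c|c|}
\hline
$\gimel(X)$&$-K_X^3$&Description&Bound in \cite{CS08}&$\lct(X)$\\ \hline
2.2&6&double cover of $\P^1\times\P^2$, branch type $(2,4)$&$13/14$&$7/8$\\
2.6&12&divisor of bidegree $(2,2)$ in $\P^2\times\P^2$&none&$\le5/6$\\
2.7&14&$Q$ blown up in an octic of genus $5$&$2/3$&$2/3$\\
2.9&16&$\P^3$ blown up in a septic of genus $5$&$3/4$&$3/4$\\
2.12&20&$\P^3$ blown up in a sextic of genus $3$&$3/4$&$3/4$\\
2.13&20&$Q$ blown up in a sextic of genus $2$&$2/3$&$2/3$\\
2.16&22&$V_4$ blown up in a conic&$1/2$&$1/2$\\
2.17&24&$Q$ blown up in an elliptic quintic&$2/3$&$3/5$\\
2.20&26&$V_5$ blown up in a twisted cubic&$1/2$&$1/2$\\
2.21&28&$Q$ blown up in a twisted quartic&$2/3$&$4/7$\\
2.22&30&$V_5$ blown up in a conic&$1/2$&$1/2$\\
3.13&30&$V_6$ blown up in a curve of bidegree $(2,2)$&$1/2$&$1/2$\\ \hline
\end{tabular}
\end{center}

\end{document}
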